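\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\dL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Capa}{\mathrm{Cap}_\nu}
\newcommand{\PT}[1]{\mathbf P_{\!#1}}
\newcommand{\NP}[1]{\left\Vert #1\right\Vert_\Phi}

\begin{document}

\title{Orlicz-Sobolev inequalities and capacity:\\ a short proof by quadratic truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Roberto-Zegarli\'nski criterion for Orlicz-Sobolev inequalities, with no loss in the constants. Both its capacitary form on $\dR^n$ and its explicit form on the line follow by integrating the energy of $\min(u^2/s,1)$ with respect to $s$.
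\end{abstract}

\section{Introduction}

Many coercive inequalities for a probability measure $\mu$ on $\dR^n$ can be tested on sets instead of functions. The Poincar\'e and logarithmic Sobolev inequalities are the classical examples, see \cite{Muc72}, \cite{Maz85}, \cite{BG99} and \cite{BCR06}.

In order to treat the measures $Z_\alpha^{-1}e^{-|x|^\alpha}dx$, $1<\alpha<2$, which satisfy the first inequality but not the second, Roberto and Zegarli\'nski \cite{RZ07} studied the Orlicz-Sobolev inequality
\begin{equation}\tag{\textbf{O-S}}\label{os}
\NP{(f-\mu(f))^2}\le C\,\cE(f),
\qquad\text{where }\ \cE(f):=\int|\nabla f|^2d\nu .
\end{equation}
Here $\mu(f)=\int f d\mu$, $\nu$ is a second probability measure, and $\NP{\cdot}$ is the Luxemburg norm of $\dL_\Phi(\mu)$. Their main criterion \cite[Theorem 1]{RZ07} determines the best $C$, up to a numerical factor, by comparing $\NP{\ind_A}$ with the capacity of $A$. On the line it is enough to consider half-lines.

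The difficult direction is obtained in \cite{RZ07} by quoting two results. The first is \cite[Theorem 2.3.2]{Maz85}, which combines Orlicz duality with Maz'ya's capacitary inequality
\begin{equation}\label{mazya}
\int_0^\infty \mathrm{Cap}(\{u^2\ge s\})\,ds\le 4\,\cE(u),
\end{equation}
the capacity being relative to a set outside which $u$ vanishes. The second, used on the line, is \cite[Proposition 2]{BR03}. It goes back to \cite{BG99} and rests on Muckenhoupt's weighted Hardy inequality \cite{Muc72}.

\medskip

Several proofs of \eqref{mazya} are known. Maz'ya uses the co-area formula to reparametrize the level surfaces of $u$, and then applies Hardy's inequality (see \cite[Section 2.3]{Maz85} and \cite[Section 3]{Maz08}). Another proof uses equilibrium potentials (see \cite{Han79} and \cite[Section 2.4]{FOT11}). The most elementary approach is the truncation method, also due to Maz'ya and developed in \cite{BCLS95}, but in its usual forms it loses the constant. Dyadic slices give $12$ in place of $4$ (see \cite[Section 2]{Har26} for a recent instance). A continuous family of affine slices, as in the conductor inequalities of \cite{Maz05}, gives about $4.91$. For related criteria in other settings we refer to \cite{Che05}, \cite{Mil08} and \cite{SS17}.

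Our observation is that nothing is lost, and nothing has to be sliced, if one truncates $u^2$ rather than $u$. Tonelli's theorem gives the identity
\begin{equation}\label{key}
\int_0^\infty \cE\Big(\min\Big(\frac{u^2}{s},1\Big)\Big)\,ds=4\,\cE(u).
\end{equation}
This replaces both of the quoted results. The proof of the criterion then needs no co-area formula, Hardy inequality, potential theory, dyadic decomposition or Orlicz duality.

The closest earlier argument we know of is the averaging over levels in \cite{Maz05}. The splitting at a median and the test functions for the lower bounds are taken from \cite{BR03,RZ07}. What we add is the choice of truncation in \eqref{key}, which we have not seen elsewhere, and its use for both parts of the criterion.

\medskip

In Section 2 we state and prove the criterion. Section 3 is an independent complement: it derives from Jensen's inequality the exponential decay that \cite{RZ07} deduces from \eqref{os}. The three standard properties of the Luxemburg norm that we need are proved in the Appendix.

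\section{The criterion for Orlicz-Sobolev inequalities}

In this section $\mu$ and $\nu(dx)=\rho_\nu(x)dx$ are absolutely continuous probability measures on $\dR^n$. We fix a Young function, that is, an even convex function $\Phi:\dR\to[0,\infty]$ with $\Phi(0)=0$ and $\Phi(x)\to\infty$ as $x\to\infty$. It is finite near $0$ (otherwise $\dL_\Phi(\mu)=\{0\}$). The associated norm is
$$
\NP{g}=\inf\Big\{\lambda>0;\ \int\Phi(g/\lambda)\,d\mu\le1\Big\}.
$$
It is non-decreasing in $|g|$ and satisfies the Fatou, Minkowski and Jensen inequalities (see the Appendix):
\begin{align}
\NP{g}&\le\liminf_j\NP{g_j} &&\text{if } g_j\to g \ \ \mu\text{-a.e.},\label{fatou}\\
\NP{g}&\le\int_0^\infty\NP{\ind_{\{g\ge s\}}}ds &&\text{if } g\ge0,\label{mink}\\
\NP{\mu(g)}&\le\NP{g} &&\text{if } g\in\dL_\Phi(\mu)\subset\dL_1(\mu).\label{jensen}
\end{align}
For a Borel set $A$ with $\mu(A)<\frac12$, the capacity of \cite{BR03,BCR06} is
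$$
\Capa(A,\mu)=\inf\Big\{\cE(h);\ \ind_A\le h\le1,\ \mu(h=0)\ge\tfrac12\Big\}.
$$
As in the proof given in \cite{RZ07}, test functions are locally Lipschitz; the Appendix shows that one may take them $\mathcal C^\infty$ instead. The gradient of such a function vanishes almost everywhere on each of its level sets. We use the convention $0\cdot\infty=0$ in the definition of $B_\pm(\Phi)$ below.

\begin{theorem}\label{th:main}
Denote by $C_\Phi$ the least constant such that \eqref{os} holds whenever $\cE(f)<\infty$, and by $B(\Phi)$ the least constant such that
$$
\NP{\ind_A}\le B(\Phi)\,\Capa(A,\mu)\qquad\text{whenever }\mu(A)<\tfrac12 .
$$
Then
$$
\tfrac14B(\Phi)\le C_\Phi\le16\,B(\Phi).
$$
If $n=1$ and $m$ is a median of $\mu$, then also
$$
\tfrac14\max(B_+(\Phi),B_-(\Phi))\le C_\Phi\le16\max(B_+(\Phi),B_-(\Phi)),
$$
where
$$
B_+(\Phi)=\sup_{x>m}\NP{\ind_{[x,\infty)}}\int_m^x\frac1{\rho_\nu},
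\qquad
B_-(\Phi)=\sup_{x<m}\NP{\ind_{(-\infty,x]}}\int_x^m\frac1{\rho_\nu}.
$$
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{RZ07} the constants are $\frac18$ and $8(1+k)$, where $k$ is any number such that $\NP{\mu(f)^2}\le k\NP{f^2}$ for all $f$. Taking $f=1$ shows that $k\ge1$. Hence $16\le8(1+k)$, and Theorem \ref{th:main} contains that statement in full.
\end{remark}

Both upper bounds come from the following lemma.

\begin{lemma}\label{lem:key}
Let $u$ be locally Lipschitz with $\cE(u)<\infty$, and set $u_s=\min(u^2/s,1)$. If
\begin{equation}\label{weak}
\NP{\ind_{\{u_s=1\}}}\le B\,\cE(u_s)\qquad\forall s>0,
\end{equation}
then $\NP{u^2}\le4B\,\cE(u)$.
\end{lemma}

\begin{proof}
For each $s$ we have $|\nabla u_s|^2=4u^2|\nabla u|^2s^{-2}\ind_{\{u^2<s\}}$ almost everywhere. By Tonelli's theorem,
$$
\int_0^\infty\cE(u_s)\,ds
=\int_{\{u\ne0\}}4u^2|\nabla u|^2\Big(\int_{u^2}^\infty\frac{ds}{s^2}\Big)d\nu
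=4\,\cE(u),
$$
which is \eqref{key}. Since $\{u_s=1\}=\{u^2\ge s\}$, it remains to integrate \eqref{weak} in $s$ and use \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Upper bounds.} Let $\cE(f)<\infty$. We may assume that $B(\Phi)$, respectively $B_\pm(\Phi)$, is finite. If $c$ is a constant with $(f-c)^2\in\dL_\Phi(\mu)$, then $f\in\dL_2(\mu)$ and $(f-\mu(f))^2\le2(f-c)^2+2\mu((f-c)^2)$. So by \eqref{jensen},
\begin{equation}\label{center}
\NP{(f-\mu(f))^2}\le4\NP{(f-c)^2}.
\end{equation}
In each of the two cases we shall choose $c$ and locally Lipschitz functions $u,v$, both satisfying \eqref{weak}, with $(f-c)^2=u^2+v^2$ and $\cE(u)+\cE(v)=\cE(f)$. The lemma then gives $\NP{(f-c)^2}\le4B\,\cE(f)$, and \eqref{center} gives $C_\Phi\le16B$.

In any dimension, let $c$ be a median of $f$ under $\mu$, and take $u=(f-c)_+$ and $v=(c-f)_+$. Then $\mu(u_s=0)\ge\frac12$. Thus every Borel set $A\subset\{u_s=1\}$ with $\mu(A)<\frac12$ satisfies
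$$
\NP{\ind_A}\le B(\Phi)\,\Capa(A,\mu)\le B(\Phi)\,\cE(u_s).
$$
Since $\mu(u_s=1)\le\frac12$ and $\mu$ has no atoms, a sequence of such sets increases to $\{u_s=1\}$, up to a null set. By \eqref{fatou} we get \eqref{weak} with $B=B(\Phi)$. The same holds for $v$.

If $n=1$, take $c=f(m)$, $u=(f-c)\ind_{(m,\infty)}$ and $v=(f-c)\ind_{(-\infty,m)}$. To check \eqref{weak} we may suppose that $\mu(u_s=1)>0$. The closed set $\{u_s=1\}$ then has a least element $x>m$, and $\int_m^x1/\rho_\nu$ is finite because $B_+(\Phi)$ is. By the Cauchy-Schwarz inequality,
$$
1=\Big(\int_m^xu_s'\Big)^2\le\cE(u_s)\int_m^x\frac1{\rho_\nu}.
$$
Hence $\NP{\ind_{\{u_s=1\}}}\le\NP{\ind_{[x,\infty)}}\le B_+(\Phi)\,\cE(u_s)$. By symmetry, $v$ satisfies \eqref{weak} with $B_-(\Phi)$.

\medskip

\emph{Lower bounds.} Assume $C_\Phi<\infty$. If $\ind_A\le h\le1$ and $\mu(h=0)\ge\frac12$, then $\mu(h)\le\frac12$, so that $\ind_A\le4(h-\mu(h))^2$ pointwise. Therefore
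\begin{equation}\label{lower}
\NP{\ind_A}\le4C_\Phi\,\cE(h).
\end{equation}
The infimum over $h$ gives $B(\Phi)\le4C_\Phi$.

If $n=1$, fix $x>m$ and $\varepsilon>0$, and put
$$
w=\frac{\ind_{[m,x]}}{\rho_\nu+\varepsilon},\qquad R=\int_m^xw,\qquad h(y)=\frac1R\int_{-\infty}^yw .
$$
The function $h$ is Lipschitz, vanishes on $(-\infty,m]$ and equals $1$ on $[x,\infty)$. Moreover $\cE(h)=R^{-2}\int w^2\rho_\nu\le1/R$. So \eqref{lower} yields $R\NP{\ind_{[x,\infty)}}\le4C_\Phi$. Letting $\varepsilon\downarrow0$ we obtain $B_+(\Phi)\le4C_\Phi$ by monotone convergence. The bound on $B_-(\Phi)$ is symmetric.
\end{proof}

\subsection*{Other truncations}

The following computation is not needed above, but it explains the choice of $u_s$. Let $\chi:[0,\infty)\to[0,1]$ be continuous and piecewise $\mathcal C^1$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Tonelli's theorem and the substitution $r=u^2/s$ give
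\begin{equation}\label{chi}
\int_0^\infty\cE\big(\chi(u^2/s)\big)\,ds=4\,\cE(u)\int_0^1\chi'(r)^2dr .
\end{equation}
The last integral is at least $1$, with equality only for $\chi(r)=\min(r,1)$. A truncation that is affine in $|u|$ between two levels of ratio $a>1$ corresponds to $\chi(r)=(a\sqrt r-1)_+/(a-1)$ on $[0,1]$. It replaces $4$ by $2a^2\log a/(a-1)^2$, whose minimum is the value $4.91\ldots$ mentioned in the Introduction.

\section{Decay to equilibrium in Orlicz norm}

In this section $d\nu=d\mu=e^{-V}dx$ with $V$ differentiable, and $(\PT t)_{t\ge0}$ is the symmetric Markov semi-group associated with the closure of $(\cE,\mathcal C_c^\infty)$. We use only its standard properties (see \cite{FOT11}). It preserves constants and the measure $\mu$, and for $t>0$ it maps $\dL_2(\mu)$ into the domain of $\cE$. For $f\in\dL_2(\mu)$ and convex $F\ge0$,
\begin{equation}\label{sg}
\mu(F(\PT tf))\le\mu(F(f)),\qquad
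\mu(f^2)-\mu\big((\PT tf)^2\big)=2\int_0^t\cE(\PT sf)\,ds .
\end{equation}
The next statement is \cite[Corollary 14]{RZ07}, with the same rate. It is proved there by differentiating the Luxemburg norm and passing through a modified Orlicz-Sobolev inequality. Both steps can be avoided.

\begin{proposition}
Let $\Phi$ be a Young function such that $\Psi(x)=\Phi(x^2)$ satisfies $x\Psi'(x)\le b\Psi(x)$ and $\Psi''(x)\ge\ell>0$ for all $x$. If \eqref{os} holds with constant $C$, then for $f\in\dL_\Psi(\mu)$ and $t\ge0$,
$$
\NP{(\PT tf-\mu(f))^2}\le e^{-2\ell t/(bC)}\NP{(f-\mu(f))^2}.
$$
\end{proposition}

\begin{proof}
Note that $\NP{g^2}=\Vert g\Vert_\Psi^2$, and that \eqref{os} extends to the domain of $\cE$ by \eqref{fatou}. Assume $\mu(f)=0$ and $\Vert f\Vert_\Psi=1$. By \eqref{sg}, $N(t)=\Vert\PT tf\Vert_\Psi$ is non-increasing. Applying \eqref{sg} to the convex function $F(x)=\Psi(x)-\ell x^2/2$, and then \eqref{os}, we get
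$$
\mu(\Psi(\PT tf))\le1-\ell\int_0^t\cE(\PT sf)\,ds\le1-\frac{\ell t}{C}N(t)^2 .
$$
The left-hand side is at least $N(t)^b$. Indeed $\Psi(x)/x^b$ is non-increasing on $(0,\infty)$, so that $\mu(\Psi(\PT tf))\ge\theta^b\mu(\Psi(\PT tf/\theta))\ge\theta^b$ for $0<\theta<N(t)$. The convexity of $\Phi$ forces $b\ge2$, whence $N(t)^2\ge N(t)^b$. It follows that $N(t)^b\le(1+\ell t/C)^{-1}$.

This bounds the norm of $\PT t$ on the centered functions of $\dL_\Psi(\mu)$. Writing $\PT t=(\PT{t/j})^j$ we obtain $N(t)^b\le(1+\ell t/(jC))^{-j}$, which tends to $e^{-\ell t/C}$ as $j\to\infty$.
\end{proof}

\section{Appendix: Luxemburg norms and smooth functions}

For completeness we prove the routine facts used in Section 2.

\begin{proof}[Proof of \eqref{fatou}, \eqref{mink} and \eqref{jensen}]
Let $\liminf_j\NP{g_j}<\lambda<\lambda'$. At almost every point, $|g|/\lambda'\le|g_j|/\lambda$ for all large $j$. Fatou's lemma gives $\mu(\Phi(g/\lambda'))\le\liminf_j\mu(\Phi(g_j/\lambda))\le1$, which proves \eqref{fatou}.

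For \eqref{mink}, apply \eqref{fatou} to $g_j=\frac1j\sum_{i=1}^{j^2}\ind_{\{g\ge i/j\}}$. By the triangle inequality, $\NP{g_j}$ is at most a lower Riemann sum of the non-increasing function $s\mapsto\NP{\ind_{\{g\ge s\}}}$.

Finally, $\Phi$ grows at least linearly, so $\dL_\Phi(\mu)\subset\dL_1(\mu)$. Jensen's inequality $\Phi(\mu(g)/\lambda)\le\mu(\Phi(g/\lambda))$ gives \eqref{jensen}.
\end{proof}

\subsection*{Smooth test functions}

Theorem \ref{th:main} remains true if $C_\Phi$ is defined with $\mathcal C^\infty$ functions only. The upper bounds hold a fortiori. For the lower bounds we need \eqref{os} for locally Lipschitz $h$ with $0\le h\le1$. If $h$ has compact support, its mollifications converge uniformly, and their gradients converge boundedly and almost everywhere. Thus \eqref{os} passes to $h$ by \eqref{fatou} and dominated convergence. In general, apply this to $h_j=h\min(1,(2-|x|/j)_+)$, note that $\cE(h_j)^{1/2}\le\cE(h)^{1/2}+1/j$, and use \eqref{fatou} again.

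If the capacity is also defined with $\mathcal C^\infty$ functions, replace $u_s$ by $\chi(u^2/s)$ in the proof of the first upper bound, where $\chi$ is as in \eqref{chi}, smooth, and zero near $0$. For smooth $f$ these functions are smooth, and $\int_0^1\chi'^2$ can be taken arbitrarily close to $1$.

\end{document}
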